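# Feedback attains the sphere-packing bound exactly: symmetric channels at high rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum error probability of fixed-length codes with ideal feedback is determined exactly for the binary symmetric channel, and for every square strongly symmetric channel with a unique most likely noise symbol, at rates above a threshold that depends only on the alphabet size. For all large blocklengths it equals the sphere-packing bound, apart from an exponentially sparse set of code sizes for which the relative gap is exponentially small. The construction also shows that the volume bound in the Rényi–Ulam liar game is tight, up to an exponentially small relative error, when the number of lies is a small constant fraction of the number of questions. At low rates, the ratio of the optimal error probability to the sphere-packing bound is shown to stay away from one.

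## I. Introduction

The sphere-packing bound gives the exponent of the best error probability of a symmetric channel at rates above the critical rate. Extending work of Elias [1] and Dobrushin [2], Altuğ and Wagner [3] determined the order of the sub-exponential pre-factor for all symmetric channels and showed that ideal feedback does not change it. They asked whether the upper and lower bounds can be refined until their ratio tends to one.

A sharper analysis of random codes cannot close this gap. Their error probability is known asymptotically [2], [4]. For a nonlattice strongly symmetric channel it exceeds the sphere-packing bound by the factor $\Gamma(1-\rho)$, where $\rho\in(0,1)$ is the magnitude of the slope of the exponent. At fixed error probability, Moulin's bounds on the optimal log-size for such channels differ by one nat [5]. With feedback, Zigangirov [6] attained the sphere-packing exponent of the binary symmetric channel (BSC) even at some rates below the critical rate, but this does not identify the constant.

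In this paper we show that, with feedback and at high rates, there is no gap at all. For the BSC, the $q$-ary symmetric channel and, more generally, any additive-noise channel with a unique most likely noise symbol, the optimal error probability at blocklength $N$ is *equal* to the sphere-packing bound, for all large $N$ and almost all code sizes. This determines the constant in the pre-factor, at rates on both sides of the critical rate. It also determines the maximal code size at fixed error probability up to an exponentially small relative error.

The result is combinatorial. Equality holds when there is a *quasi-perfect* feedback code, one that packs spheres of one radius and covers the output space with spheres of the next. Packing with feedback is the Rényi–Ulam game of searching with lies [7].

- Berlekamp [8] proved the volume bound for this game, showed that it fails to be tight when the fraction of lies exceeds $(3-\sqrt5)/4$, and found special starting positions for which it is exact.
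- Below that fraction the bound is tight in the exponent [8], [9]; see [10] for larger alphabets.
- Sharp results are known when the number of lies is fixed: see Spencer [11] for packing, Ellis, Ponomarenko and Yan [12] for covering, and [13] for lies with unequal costs.
- For a linear number of lies, Cooper and Ellis [14] came within a factor $O(\sqrt{\ln\ln N})$ of the volume bound in the covering game.

To our knowledge, neither game had been solved to within a factor $1+o(1)$ for a linear number of lies.

The proof uses three classical devices. These are Berlekamp's conservation of weight, the splitting of each class of messages as evenly as possible, and the use of messages with no lies left ("pennies") to balance a question exactly [11]. The difficulty with a linear number of lies is that, at every stage of the game, a few messages have many lies left. They cannot be split evenly, and a run of favorable outputs can let any one of them take over the whole remaining space. We give these messages fixed codewords, chosen greedily, and we steer all other messages away from them by means of a convex potential. The cost of steering is paid by the pennies. Both the cost and the supply of pennies are exponentially small fractions of the total weight, but at high rates the supply is the larger.

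The scope of the result should be stated plainly. Our rate threshold is very close to $\ln q$, so it includes rates below capacity only for channels with very little noise. We prove that some threshold is necessary, but we do not find the best one. We also do not determine the optimal constant without feedback.

## II. Notation, Definitions and Statement of the Results

### A. Notation

Boldface letters denote vectors, logarithms are natural, and $(v)^+=\max\{v,0\}$. The volume of a Hamming ball of radius $i$ in $q$-ary space of length $n$ is
$$H_n(i):=\sum_{j\le i}\binom nj (q-1)^j .$$
In Theorem 1, Corollary 2 and their proofs, "large $N$" means that $N$ exceeds a constant depending only on $q$.

### B. Definitions

An $(N,M)$ *code with ideal feedback* consists of encoding maps $f_j:\{1,\dots,M\}\times\mathcal Y^{j-1}\to\mathcal X$, $j=1,\dots,N$, and a decoder. The minimum average error probability of such codes is denoted by $\bar{\mathrm P}_{\rm e,fb}(N,M)$. The largest $M$ with $\bar{\mathrm P}_{\rm e,fb}(N,M)\le\epsilon$ is denoted by $M^*_{\rm fb}(N,\epsilon)$.

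**Definition 1.** A channel $W$ with $|\mathcal X|=|\mathcal Y|=q\ge2$ is a *Latin channel* if each of its rows and columns is a permutation of one probability vector $P$ on $\mathcal U=\{0,\dots,q-1\}$, and $P(u)<P(0)<1$ for all $u\ne0$.

A regular bipartite graph is a disjoint union of perfect matchings. Hence we may identify $\mathcal Y$ with $\mathcal X$ and write
$$W(y|a)=P(u(a,y)),$$
where $u(\cdot,\cdot)$ is a Latin square with $u(a,a)=0$. Additive noise on a finite group is the case $u(a,y)=y-a$. Latin channels are symmetric and nonsingular in the sense of [3], and their capacity is $C=\ln q-H(P)$, where $H(P)$ is the entropy of $P$.

The *cost* of a noise symbol is $\ell(u):=\ln(P(0)/P(u))\in[0,\infty]$. The cost $\ell(\mathbf u)$ of a pattern is the sum of the costs of its symbols. Let $u_*$ be a nonzero symbol of least cost $\ell_*\in(0,\infty)$. Let $\mathcal L$ be the set of finite costs of patterns of any length. It contains $0$, is closed under addition, and has finitely many elements in each bounded interval. Put
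$$V_n(b):=|\{\mathbf u\in\mathcal U^n:\ell(\mathbf u)\le b\}| .$$

Let $G$ be the piecewise linear concave function on $[0,q^N]$ whose value at an integer $L$ is the total $P^N$-probability of the $L$ most likely patterns. The *sphere-packing bound* is
$$\mathrm P_{\rm SP}(N,M):=1-G(q^N/M). \tag{1}$$

**Definition 2.** The size $M$ is *regular* at blocklength $N$ if
$$\bigl|MV_N(b)q^{-N}-1\bigr|\ge e^{-N/4}\qquad\text{for all } b\in\mathcal L .$$

Thus we exclude only sizes that are exponentially close to the size of a perfect code.

### C. Statement of the results

Let $R_q:=\ln q-q^{-22}$.

**Theorem 1.** *Let $W$ be a Latin channel, let $N$ be large, and let $e^{NR_q}\le M\le q^N/2$.*

*(i) If $M$ is regular, then*
$$\bar{\mathrm P}_{\rm e,fb}(N,M)=\mathrm P_{\rm SP}(N,M).$$

*(ii) For every such $M$, regular or not,*
$$\bigl(1-e^{\ell_*-N/5}\bigr)\,\bar{\mathrm P}_{\rm e,fb}(N,M)\le \mathrm P_{\rm SP}(N,M)\le \bar{\mathrm P}_{\rm e,fb}(N,M).$$

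*Proof:* Given in Section III-B.

For $s\in(0,1)$, let $P_s$ be the distribution proportional to $P^s$, and let $\sigma_s^2$ be the variance of $\ell(U)$ for $U\sim P_s$.

**Corollary 1.** *Let $W$ be a Latin channel with $C>R_q$.*

*(i) Suppose that the finite costs $\ell(u)$ are not all integer multiples of one number. For $R_q\le R<C$, define $s\in(0,1)$ by $H(P_s)=\ln q-R$, and put $\rho=(1-s)/s$. Then, as $N\to\infty$,*
$$\bar{\mathrm P}_{\rm e,fb}(N,\lceil e^{NR}\rceil)=\frac{1+o(1)}{\rho\,(2\pi s^2\sigma_s^2N)^{(1+\rho)/2}}\;e^{-N\mathrm E_{\rm SP}(R)}, \tag{2}$$
*where $\mathrm E_{\rm SP}(R)=D(P_s\|P)$ is the sphere-packing exponent.*

*(ii) For $\epsilon\in(0,1)$, define $L_\epsilon$ by $G(L_\epsilon)=1-\epsilon$. For all sufficiently large $N$,*
$$(1-e^{-N/5})\,\frac{q^N}{L_\epsilon}\le M^*_{\rm fb}(N,\epsilon)\le\frac{q^N}{L_\epsilon}.$$

Consider next the $q$-ary liar game with $N$ questions and $t$ lies. Say that an output sequence is *consistent* with a message if it differs in at most $t$ places from the inputs that the encoder produces for that message along that sequence. Let $A_q(N,t)$ be the largest $M$ for which some feedback encoder leaves at most one consistent message for every output sequence. Let $K_q(N,t)$ be the smallest $M$ for which some feedback encoder always leaves at least one. The volume bound states that $A_q(N,t)\le q^N/H_N(t)\le K_q(N,t)$.

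**Corollary 2.** *For large $N$ and all $1\le t\le q^{-28}N$,*
$$(1-e^{-N/5})\frac{q^N}{H_N(t)}\le A_q(N,t)\le K_q(N,t)\le(1+e^{-N/5})\frac{q^N}{H_N(t)} .$$

*Proof:* Both corollaries are proven in Section III-C.

The last result shows that a restriction on the rate cannot be avoided. Put $\tau_2^*:=(3-\sqrt5)/4$, and $\tau_q^*:=1/q$ for $q\ge3$.

**Theorem 2.** *Consider the $q$-ary symmetric channel with symbol error probability $p\in(0,1-1/q)$, and let $0<R<C$. Define $\tau\in(p,1-1/q)$ by*
$$-\tau\ln\frac{\tau}{q-1}-(1-\tau)\ln(1-\tau)=\ln q-R .$$
*If $\tau>\tau_q^*$, then*
$$\liminf_{N\to\infty}\frac{\bar{\mathrm P}_{\rm e,fb}(N,\lceil e^{NR}\rceil)}{\mathrm P_{\rm SP}(N,\lceil e^{NR}\rceil)}>1 .$$

*Proof:* Given in Section III-D.

**Remark 1.**

(i) Neither $R_q$ nor the minimum blocklength in Theorem 1 depends on $P$. No lattice condition is needed, and $P$ may have zero entries.

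(ii) If the noise is small enough, then $R_q$ lies below the critical rate, and (2) includes rates with $\rho\ge1$. For $\rho<1$, the right side of (2) is smaller than the error probability of random codes by the factor $\Gamma(1-\rho)$ [4].

(iii) Up to rounding, $L_\epsilon$ is the optimal size of a fixed-length source code for the noise with error probability $\epsilon$. Hence every asymptotic expansion of $\ln L_\epsilon$, such as Strassen's [15], gives an expansion of $\ln M^*_{\rm fb}(N,\epsilon)$ to the same order.

(iv) For the BSC, the condition of Theorem 2 reads $R<0.2055\ldots$ nats. The thresholds $\tau_q^*$ are those of the worst-case problem [8], [10]. Theorem 2 transfers that obstruction to the average error probability.

## III. Proofs

We begin with two elementary lemmas. Suppose that $q^N2^{-N}<M\le q^N$. Since $V_N(0)=1$, and $V_N(b)\ge2^N$ for large $b$, there are consecutive elements $b_-<b_+$ of $\mathcal L$ with
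$$MV_N(b_-)\le q^N<MV_N(b_+). \tag{3}$$

Given an encoder, a message $m$ and an output $\mathbf y$, the noise pattern is given by $u_j=u(f_j(m,y^{j-1}),y_j)$. We call its cost the *cost of $m$ at $\mathbf y$*. The encoder is *quasi-perfect* if, at every $\mathbf y$, at most one message has cost at most $b_-$ and at least one has cost at most $b_+$.

**Lemma 1.** *We have $\bar{\mathrm P}_{\rm e,fb}(N,M)\ge\mathrm P_{\rm SP}(N,M)$, with equality if a quasi-perfect encoder exists.*

*Proof:* For each message, the map from outputs to noise patterns is a bijection. A message with decoding region $\mathcal A_m$ is therefore decoded correctly with probability at most $G(|\mathcal A_m|)$. The inequality follows from the concavity of $G$.

For a quasi-perfect encoder, the $MV_N(b_-)$ pairs $(m,\mathbf y)$ of cost at most $b_-$ have distinct outputs. Decode each of these outputs to its message. Each remaining output can be decoded to a message of cost exactly $b_+$. The probability of correct decoding is then
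$$G(V_N(b_-))+\bigl(q^N/M-V_N(b_-)\bigr)P(0)^Ne^{-b_+}=G(q^N/M).\qquad∎$$

**Lemma 2.** *Let $N$ be large.*

*(i) Every interval $[v,(1+e^{-N/5})v]$ with $v\ge e^{N/2}$ contains a regular integer.*

*(ii) If $e^{NR_q}\le M\le q^N$, then $t:=\lfloor b_+/\ell_*\rfloor$ satisfies*
$$1\le t\le\tfrac12q^{-22}N,\qquad H_N(2t)\le e^{N/100},\qquad q^{2t}\le e^{N/100}.$$

*Proof:* (i) On $\mathcal L$, the function $V_N$ takes at most $(N+1)^{q-1}$ values. Each value makes at most $4ve^{-N/4}+1$ integers of the interval irregular. The interval contains at least $ve^{-N/5}-1$ integers.

(ii) Put $\gamma=q^{-22}$ and $j=\lfloor\gamma N/2\rfloor$. Since $b_+\ge\ell_*$, we have $t\ge1$. Since $(t-1)\ell_*$ belongs to $\mathcal L$ and is less than $b_+$, it is at most $b_-$. If $t>j$, then
$$V_N(b_-)\ge\binom Nj\ge(2/\gamma)^j>e^{\gamma N}\ge q^N/M,$$
contrary to (3). Hence $2t\le\gamma N$. Both $H_N(2t)$ and $q^{2t}$ are then at most $(eq/\gamma)^{\gamma N}\le e^{N/100}$. ∎

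### A. A perfect strategy for the game with budgets

A *position with $n$ moves left* is a finite set of messages, each with a *budget* $b\in\mathcal L$. In a move, the encoder assigns a letter of $\mathcal X$ to each message, and an output $y$ is then revealed. A message with letter $a$ and budget $b$ is removed if $b<\ell(u(a,y))$. Otherwise its new budget is $b-\ell(u(a,y))$, rounded down to $\mathcal L$.

Since $\mathcal L$ is closed under addition, a message survives a sequence of moves if and only if their total cost is at most its initial budget.

The *weight* of a message is $V_n(b)$, and the weight of a position is the sum of the weights of its messages. We have
$$V_n(b)=\sum_{u\in\mathcal U}V_{n-1}(b-\ell(u)). \tag{4}$$
So, for every move, the weights of the $q$ successor positions add up to the present weight. When $n=0$, the weight is the number of surviving messages.

The *level* of a message is $i(b):=\lfloor b/\ell_*\rfloor$. We use the following facts.

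- The level drops by at least one whenever the output differs from the message's letter.
- $V_n(b)\le H_n(i(b))$.
- At most $q^i$ budgets have level $i$, since each is the cost of a pattern of length $i$.
- The only budget of level $0$ is $0$. A message with this budget is called a *penny*. It has weight one, and it survives exactly when the output equals its letter.

Let $\nu$ be a finitely supported nonnegative measure on $\mathcal L$, and put
$$w_n(\nu):=\sum_b\nu(b)V_n(b).$$
Let $S_u\nu$ be the image of $\nu$ under the update of budgets for the noise symbol $u$, with removed mass discarded. The operators $S_u$ are linear, preserve order and commute, and $S_0$ is the identity. Put
$$g:=2q^{20},\qquad \pi_n:=(1-1/g)(1+q/g)^{-n}.$$
We call $\nu$ *steep* if $\nu\ge gS_u\nu$ for every $u\ne0$.

**Lemma 3.** *Let $\nu$ be steep and $n\ge1$.*

*(i) $\nu(0)\ge\pi_nw_n(\nu)$.*

*(ii) If $\nu(b)\ge1$, then $w_n(\nu)\ge g^{i(b)}$.*

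*(iii) Let $\theta$ be a probability vector on $\mathcal X$ with all entries at least $q^{-12}$. There is a probability vector $\beta$ with $\beta_y\ge\theta_y/2$ for all $y$, such that the measures*
$$\nu_y:=\sum_a\beta_aS_{u(a,y)}\nu$$
*are steep and satisfy $w_{n-1}(\nu_y)=\theta_yw_n(\nu)$.*

*Proof:* (i) By (4) and steepness, $w_n(\nu)\le(1+q/g)w_{n-1}(\nu)$. Hence $w_n(\nu)\le(1+q/g)^nw_0(\nu)$. The operator $S_{u_*}$ discards exactly the mass at $0$. Therefore
$$\nu(0)=w_0(\nu)-w_0(S_{u_*}\nu)\ge(1-1/g)w_0(\nu).$$

(ii) The mass at $b$ survives $i=i(b)$ applications of $S_{u_*}$. Thus $w_n(\nu)\ge w_0(\nu)\ge g^iw_0(S_{u_*}^i\nu)\ge g^i$.

(iii) We may assume $\nu\neq0$. The matrix
$$K(a,y):=w_{n-1}(S_{u(a,y)}\nu)/w_n(\nu)$$
is stochastic by (4), and its off-diagonal entries are at most $1/g$. So $I-K$ has norm at most $2q/g$ as an operator on row vectors with the $\ell_1$ norm. Put
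$$\beta:=\theta K^{-1}=\sum_{j\ge0}\theta(I-K)^j .$$
Then $\|\beta-\theta\|_1\le4q/g\le q^{-12}/2$, so $\beta_y\ge\theta_y/2$. The entries of $\beta$ sum to one because $K$ is stochastic. The weight identity is $\beta K=\theta$. Each $\nu_y$ is steep because the operators $S_u$ commute and preserve order. ∎

We now describe a class of positions that the encoder can maintain. Define
$$z:=q^2,\qquad B:=q^{1/10},\qquad \omega_0:=\frac1q\Bigl(1+\frac{q-1}{z}\Bigr),\qquad \omega:=B\omega_0,$$
and $F(D):=(1+D)^{-10}$. Then $1/q\le\omega_0\le5/(4q)$ and $1/q\le\omega\le0.67$. The Chernoff bound gives, for all $i,n\ge0$,
$$H_n(i)\le z^i(q\omega_0)^n=q^nB^{-n}z^i\omega^n . \tag{5}$$

Also define
$$\mu_n:=\exp\Bigl\{\tfrac13\bigl(\tfrac34\bigr)^{(n-19)^+}\Bigr\},\qquad
\delta_n:=\begin{cases}2(3/4)^n,&n\ge20,\\0,&n<20.\end{cases}$$
For $n\ge1$ these satisfy
$$\mu_n\le2,\qquad \mu_n(1+\delta_n)^{10}\le\mu_{n-1},\qquad \mu_{n-1}(1-\pi_n/2)\le1 . \tag{6}$$
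The second inequality is trivial for $n<20$. For $n\ge20$ it holds because
$$\ln\mu_{n-1}-\ln\mu_n=\tfrac1{12}(3/4)^{n-20}\quad\text{and}\quad 20(3/4)^{20}<\tfrac1{12}.$$
The third holds because $\pi_n\ge\frac23(3/4)^{(n-20)^+}=2\ln\mu_{n-1}$.

**Definition 3.** A position with $n$ moves left is *admissible* if its weight is exactly $q^n$, and its messages other than pennies are divided into *reserved* and *free* messages so that the following hold.

(a) Each reserved message carries a word in $\mathcal X^n$. The words of two reserved messages of levels $i$ and $i'$ are at Hamming distance greater than $i+i'$.

(b) There is a steep $\nu$ such that, for each $b$, at most $\nu(b)$ free messages have budget $b$, and
$$w_n(\nu)\le\mu_nq^nF(D),\qquad\text{where } D:=\sum_{\text{reserved }m}z^{i(b_m)}\omega^n . \tag{7}$$

The quantity $D$ measures how much of the remaining space the reserved messages may obstruct. Condition (7) thins out the free messages wherever $D$ is large.

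**Proposition 1.** *From an admissible position with $n\ge1$ moves left, there is a move for which all $q$ successor positions are admissible. Consequently, the encoder can ensure that exactly one message survives, whatever the outputs are.*

*Proof:* The second assertion follows from the first, since an admissible position with $n=0$ has weight one. We construct the move in four steps.

*Step 1: reserving further messages.* Suppose that some free message has level $i\ge1$. By Lemma 3(ii), (6) and (7),
$$2z^{10i}\le g^i\le2q^n(1+D)^{-10}.$$
Taking tenth roots gives
$$z^i(1+D)\le B^n . \tag{8}$$
In particular, $i\le n/20$, so there are no free messages if $n<20$.

For each budget, we reserve $q-1$ of the free messages with that budget, or all of them if there are fewer. If $n\ge20$, this increases $D$ by at most
$$\sum_{1\le i\le n/20}(q-1)q^iz^i\omega^n\le q\bigl(q^{3/20}\omega\bigr)^n\le q\bigl(\tfrac54q^{-3/4}\bigr)^n\le\delta_n .$$
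For the last inequality, note that the third expression decreases in $q$, and that $\frac54\,2^{-3/4}<\frac34$.

We choose words for the newly reserved messages one at a time. When a message of level $i$ is treated, a reserved message of level $i'$ that already has a word excludes at most $H_n(i+i')$ words. By (5) and (8), the total number of excluded words is at most
$$q^nB^{-n}z^i(D+\delta_n)\le q^n\,\frac{D+\delta_n}{1+D}<q^n .$$
So a suitable word exists, and (a) is preserved.

Let $D'\le D+\delta_n$ be the new value of $D$. Since $1+D'\le(1+D)(1+\delta_n)$, (6) and (7) give
$$w_n(\nu)\le\mu_{n-1}q^nF(D'). \tag{9}$$

*Step 2: letters for the reserved messages.* Each reserved message $m$ is assigned the first letter $a_m$ of its word, and keeps the rest of the word. For each output $y$, put
$$D_y:=\sum_{\text{reserved }m}z^{\,i(b_m)-\mathbb 1\{a_m\ne y\}}\,\omega^{n-1}.$$
This is an upper bound on the value of $D$ in the successor $y$. Moreover,
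$$\frac1q\sum_yD_y=\frac{\omega_0}{\omega}D'\le D',\qquad D_y\le\frac{D'}{\omega}\le qD'. \tag{10}$$

The distance condition in (a) persists among all the reserved messages that survive, including those that become pennies. Indeed, if the distance between two words drops by one, then their first letters differ, so at least one of the two levels drops. The Hamming balls around the remaining words, with radii equal to the new levels, are therefore disjoint.

Let $\mathsf R_y$ be the total weight, in the successor $y$, of the messages that are reserved at this move. Disjointness and (5) give
$$\mathsf R_y\le q^{n-1}\min\bigl\{1,\;B^{-(n-1)}D_y\bigr\}. \tag{11}$$

*Step 3: letters for the free messages.* Put
$$\phi:=F(D'),\qquad \phi_y:=\min\{F(D_y),q\phi\}.$$
We claim that $\sum_y\phi_y\ge q\phi$. This is clear if some $\phi_y$ equals $q\phi$. Otherwise it follows from (10), because $F$ is convex and decreasing. The second part of (10) also gives $\phi_y\ge q^{-10}\phi$. Hence
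$$\theta_y:=\frac{\phi_y}{\sum_{y'}\phi_{y'}}\ge q^{-12}.$$

Take $\beta$ and $\nu_y$ from Lemma 3(iii). By (9),
$$w_{n-1}(\nu_y)=\theta_yw_n(\nu)\le\mu_{n-1}q^{n-1}F(D_y). \tag{12}$$

After Step 1, the number of free messages with budget $b$ is either zero or at most
$$\lfloor\nu(b)\rfloor-q+1\le\sum_a\lfloor\beta_a\nu(b)\rfloor .$$
We can therefore assign letters to them so that at most $\beta_a\nu(b)$ receive the letter $a$. In the successor $y$, the messages that remain free are then dominated by $\nu_y$. By (12), condition (b) holds there.

Let $\mathsf F_y$ be the total weight, in the successor $y$, of the messages that are free at this move, including those that become pennies. No free message has budget $0$ before the move, whereas the mass $\nu(0)$ contributes $\beta_y\nu(0)$ to $w_{n-1}(\nu_y)$. So Lemma 3, (12) and (6) give
$$\mathsf F_y\le w_{n-1}(\nu_y)-\beta_y\nu(0)\le\Bigl(1-\frac{\pi_n}2\Bigr)\theta_yw_n(\nu)\le q^{n-1}F(D_y). \tag{13}$$

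*Step 4: letters for the pennies.* We claim that, for every $y$,
$$\mathsf F_y+\mathsf R_y\le q^{n-1}. \tag{14}$$
If $1+D_y>B^{n-1}$, then the right side of (13) is less than one. Since $\mathsf F_y$ is an integer, it is zero, and (14) follows from (11). If $1+D_y\le B^{n-1}$, then (11) and (13) give
$$\mathsf F_y+\mathsf R_y\le q^{n-1}\Bigl(\frac1{1+D_y}+\frac{D_y}{1+D_y}\Bigr)=q^{n-1}.$$

The present position has weight $q^n$. By (4), the nonnegative integers $q^{n-1}-\mathsf F_y-\mathsf R_y$ therefore add up to the number of pennies. We assign the letter $y$ to exactly $q^{n-1}-\mathsf F_y-\mathsf R_y$ pennies. Every successor then has weight exactly $q^{n-1}$, and so is admissible. ∎

### B. Proof of Theorem 1

*Part (i).* By Lemma 1, it suffices to construct a quasi-perfect encoder. We use the first $r:=\lfloor N/2\rfloor$ channel uses to reach an admissible position with $n:=N-r$ moves left. Let $t$ be as in Lemma 2(ii), and put $\Lambda:=e^{N/100}$. Every pattern of cost at most $b_+$ has at most $t$ nonzero symbols, so $V_N(b_+)\le\Lambda$.

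*Initial budgets.* Let $\Delta:=V_N(b_+)-V_N(b_-)$, so that $1\le\Delta\le\Lambda$. Put
$$M_+:=\Bigl\lfloor\frac{q^N-MV_N(b_-)}{\Delta}\Bigr\rfloor,\qquad M_-:=M-M_+ .$$
Label $M_+$ of the messages with $b_+$, and the others with $b_-$. The label of a message is its initial budget. Then
$$q^N-\Lambda\le M_+V_N(b_+)+M_-V_N(b_-)\le q^N . \tag{15}$$
Since $M$ is regular,
$$M_\pm\ge e^{-N/4}q^N/\Lambda-1. \tag{16}$$

*The first $r$ channel uses.* Classify all $M$ messages by their label and by the vector $k=(k_u)_{u\ne0}$ that counts their nonzero noise symbols so far. At each channel use, divide every class among the $q$ letters as evenly as possible.

Let $T_r(k)$ be the number of patterns of length $r$ with count vector $k$. Since $u(\cdot,y)$ is a bijection for each $y$, exact fractional division would produce the class sizes $M_\pm q^{-r}T_r(k)$, whatever the outputs are. Exact division does not increase $\ell_1$ distances between vectors of class sizes. Rounding adds at most $2q(N+1)^{q-1}$ to the distance at each step. So, for every output sequence, the actual class sizes after $r$ steps are within total distance
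$$E:=q(N+1)^q$$
of the fractional ones.

Let $\nu$ be the measure on $\mathcal L$ obtained by placing the fractional class sizes at the corresponding remaining budgets, and discarding the classes whose cost exceeds their label.

*The measure $\nu$ is steep.* Let $u\neq0$, and let $k'$ be obtained from $k$ by adding one symbol $u$. If the cost of $k'$ is at most the label, then $|k|+1\le t$, where $|k|=\sum_vk_v$. Since $t\le N/(4g)$,
$$\frac{T_r(k')}{T_r(k)}=\frac{r-|k|}{k_u+1}\ge\frac{r-t}{t}\ge g .$$
The operator $S_u$ moves the mass of class $k$ to the remaining budget of class $k'$, and the map $k\mapsto k'$ is injective. Hence $\nu\ge gS_u\nu$.

*Making the weight exact.* By (4) and (15),
$$q^n-\Lambda\le w_n(\nu)\le q^n .$$
The weight of the actual position therefore differs from $q^n$ by at most $(E+1)\Lambda$.

Since $\Delta\geq1$, some count vector $k^*$ has cost exactly $b_+$, and $|k^*|\le t\le r$. A message with this count vector is a penny if its label is $b_+$, and has been removed if its label is $b_-$. By (16), the number of such messages with either label is at least
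$$M_\pm q^{-r}-E\ge e^{-N/4}2^{N/2}/\Lambda-E-1>(E+1)\Lambda .$$
Changing the label of one of them adds or deletes one penny. By changing suitably many labels, we make the weight exactly $q^n$. These changes depend only on the outputs received so far.

*Admissibility.* For each budget $b>0$, declare as many messages free as the bound $\nu(b)$ allows, and reserve the rest. At most $E+2(N+1)^{q-1}\le2E$ messages are reserved, and all have level at most $t$. Since
$$2E\,H_n(2t)\le2E\Lambda<q^n,$$
we can greedily give them words at mutual distances greater than $2t$. Finally,
$$D\le2E\,q^{2t}\omega^n\le2E\Lambda\,(0.67)^n\le\tfrac1{10}\ln\mu_n$$
for large $N$, because $0.67\,e^{1/50}<3/4$. Thus $\mu_nF(D)\ge1$, and (7) holds.

The position is admissible, and we play the remaining $n$ moves according to Proposition 1. Messages that have been removed are given arbitrary letters. At every $\mathbf y$, exactly one message has cost at most its final label. Since every label is $b_-$ or $b_+$, the encoder is quasi-perfect. This proves (i).

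*Part (ii).* The right inequality is Lemma 1. By Lemma 2(i), there is a regular $M'$ with $M\le M'\le(1+e^{-N/5})M$. The proof of (i) applies to $M'$, since it used only that the size is regular and lies in $[e^{NR_q},q^N]$. Discarding the $M'-M$ messages with the largest error probabilities gives
$$\bar{\mathrm P}_{\rm e,fb}(N,M)\le\mathrm P_{\rm SP}(N,M'). \tag{17}$$

Let $b_+$ and $t$ now refer to $M'$, and put $L':=q^N/M'$ and $p_+:=P(0)^Ne^{-b_+}$. To the right of $L'$, the slope of $G$ is at most $p_+$. Hence
$$\mathrm P_{\rm SP}(N,M')-\mathrm P_{\rm SP}(N,M)\le e^{-N/5}L'p_+ . \tag{18}$$

A pattern of cost at most $b_+$ has at least $N-t$ zeros that can be replaced by $u_*$. Each resulting pattern arises in at most $t+1$ ways. It follows that $V_N(b_++\ell_*)\ge2V_N(b_+)$. So more than $L'$ patterns have cost in $(b_+,b_++\ell_*]$, and
$$\mathrm P_{\rm SP}(N,M')\ge L'p_+e^{-\ell_*}. \tag{19}$$
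By (18) and (19), $\mathrm P_{\rm SP}(N,M)\ge(1-e^{\ell_*-N/5})\mathrm P_{\rm SP}(N,M')$. Together with (17), this proves (ii). ∎

### C. Proofs of Corollaries 1 and 2

*Corollary 1(i).* Let $\bar\ell$ be the mean cost under $P_s$. Stone's local limit theorem [16] states that, for a nonlattice i.i.d. sum with finite variance, the probability of an interval of fixed length equals its length times the Gaussian density, up to a uniform error $o(N^{-1/2})$. After a change of measure to $P_s$, it gives, uniformly for $v=O(\ln N)$,
$$V_N(N\bar\ell+v)\sim\frac{e^{NH(P_s)+sv}}{s\sigma_s\sqrt{2\pi N}},\qquad
P^N\{\ell(\mathbf U)>N\bar\ell+v\}\sim\frac{e^{-ND(P_s\|P)-(1-s)v}}{(1-s)\sigma_s\sqrt{2\pi N}} .$$

Fix $\eta>0$, and take $v_\pm=s^{-1}\ln(s\sigma_s\sqrt{2\pi N})\pm\eta$. For $M=\lceil e^{NR}\rceil$, the number $q^N/M$ eventually lies between the two volumes $V_N(N\bar\ell+v_\pm)$. So $\mathrm P_{\rm SP}(N,M)$ lies between the two corresponding tail probabilities. Letting $\eta\downarrow0$ and using Theorem 1(ii) gives (2).

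*Corollary 1(ii).* The upper bound is Lemma 1. Since $\ln L_\epsilon=NH(P)+o(N)$ and $C>R_q$, Theorem 1 applies to sizes near $q^N/L_\epsilon$. By Lemma 2(i), there is a regular $M$ with
$$(1-e^{-N/5})q^N/L_\epsilon\le M\le q^N/L_\epsilon .$$
For this $M$, the optimal error probability is $\mathrm P_{\rm SP}(N,M)\le\epsilon$.

*Corollary 2.* Take any $q$-ary symmetric channel. Then cost is $\ell_*$ times the number of errors, and $V_N(t\ell_*)=H_N(t)$. For $1\le t\le q^{-28}N$ and large $N$,
$$N+1\le H_N(t)\le(eq^{29})^{q^{-28}N}\le\tfrac12e^{q^{-22}N}.$$
So Theorem 1 applies to sizes near $M_0:=q^N/H_N(t)$. By Lemma 2(i), there are regular sizes in both $[(1-e^{-N/5})M_0,M_0]$ and $[M_0,(1+e^{-N/5})M_0]$.

For the first size, $b_-\ge t\ell_*$. The quasi-perfect encoder of Section III-B therefore leaves at most one consistent message. The second size is regular and hence exceeds $M_0$, so $b_+\le t\ell_*$. The corresponding encoder leaves at least one consistent message. ∎

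### D. Proof of Theorem 2

Let $M=\lceil e^{NR}\rceil$, and define $t$ by $MH_N(t)\le q^N<MH_N(t+1)$. Then $t/N\to\tau$. Put
$$p_j:=\Bigl(\frac p{q-1}\Bigr)^j(1-p)^{N-j}\quad(0\le j\le N),\qquad p_{N+1}:=0 .$$
Fix any code, with error probability $\bar{\mathrm P}_{\rm e}$. Let $X_j(\mathbf y)$ be the number of messages with at most $j$ errors at $\mathbf y$, so that $\sum_{\mathbf y}X_j(\mathbf y)=MH_N(j)$. We have
$$M(1-\bar{\mathrm P}_{\rm e})\le\sum_j(p_j-p_{j+1})\,|\{\mathbf y:X_j(\mathbf y)\ge1\}|$$
and
$$M(1-\mathrm P_{\rm SP})=\sum_j(p_j-p_{j+1})\min\{q^N,MH_N(j)\}.$$
Comparing these term by term, and keeping the difference at $j=t$, gives
$$\bar{\mathrm P}_{\rm e}-\mathrm P_{\rm SP}\ge\frac{p_t-p_{t+1}}M\sum_{\mathbf y}(X_t(\mathbf y)-1)^+ . \tag{20}$$

Since $\tau>p$, the binomial probabilities of more than $t$ errors decay geometrically. Therefore $\mathrm P_{\rm SP}=O(H_N(t)p_t)=O(p_tq^N/M)$. Also, $p_{t+1}/p_t$ is a constant less than one. It thus suffices to show that the sum in (20) is at least a positive constant times $q^N$, uniformly over codes.

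Put $\kappa=3$ if $q=2$, and $\kappa=2$ otherwise. Fix an integer $j\ge1$, and let $n=\kappa j$. Averaged over the first $N-n$ outputs, the number of messages with at most $t-j$ errors so far is
$$\frac{MH_{N-n}(t-j)}{q^{N-n}}=\frac{MH_N(t)}{q^N}\,\xi^j\,(1+o(1)),\qquad \xi:=\frac{q^\kappa\tau(1-\tau)^{\kappa-1}}{q-1}.$$
The condition $\tau_q^*<\tau<1-1/q$ implies $\xi>1$. The factor $MH_N(t)/q^N$ exceeds $H_N(t)/H_N(t+1)$, which is bounded away from zero. Hence we can fix $j$ so that the average is at least $2\kappa$ for all sufficiently large $N$. On average, these messages then contain at least one disjoint group of size $\kappa$.

We claim that, for each group, some continuation of the outputs leaves two of its members with at most $t$ errors. This is Berlekamp's argument [8]. Allow each member $j$ further errors.

- For two messages, choose each output to equal one of their two letters. At most one message is charged, and we can choose which. So both survive for as many steps as the sum of their allowances. This settles the case $\kappa=2$.
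- For three messages and $q=2$, choose the majority letter until one message exceeds its allowance. At most one error is charged per step. If a message is lost at step $h$, then the other two have total remaining allowance at least $2j-(h-j-1)>n-h$. The two-message strategy then keeps both until the end.

If $k$ disjoint groups each have two such members at the same $\mathbf y$, then $X_t(\mathbf y)-1\ge k$. So the sum in (20) is at least the total number of groups over all prefixes, which is at least $q^{N-n}$. Since $n$ is fixed, this completes the proof. ∎

## IV. Discussion

### A. The role of feedback

The lower bound (1) is the same with and without feedback, but the equality in Theorem 1 needs feedback. Consider the BSC at a fixed rate between zero and capacity. By (20), a code without feedback that meets (1) has disjoint Hamming balls of radius $t$, while $MH_N(t+1)>2^N$. For large $N$ this contradicts the Elias–Bassalygo bound on the minimum distance [17].

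### B. The range of rates

Theorems 1 and 2 leave a wide interval of rates undecided. We did not optimize the constants, but optimization alone would not close this interval. Reserved messages use non-adaptive codewords, which wastes space, and (6) must hold for small $n$ as well as for large $n$.

We conjecture that, for the $q$-ary symmetric channel, the ratio of the optimal error probability to the sphere-packing bound tends to one whenever $\tau<\tau_q^*$. Berlekamp's exact positions [8] suggest how the reserved messages might be handled without waste near that threshold.
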